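\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LAb}{\mathcal{L}_{A,b}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CL}{\mathrm{CL}_A}

\title{\textbf{The Degree of Lissajous Varieties\\ via the Chebyshev Recurrence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Mascarin and Telen expressed the degree of a generic Lissajous variety as the
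normalized volume of a polytope divided by a power of two. We give a short proof of their
theorem which uses neither Kushnirenko's theorem nor toric geometry. One application of
the Chebyshev recurrence shows that the variety is closed, gives its dimension, and
compares its Hilbert function with a lattice point count. The power of two is the order of
a Galois group, which we also determine in all non-generic cases.
\end{abstract}

\section{Introduction}

Let $a_1,\ldots,a_n$ be the columns of a matrix $A \in \Z^{d\times n}$ of rank $d$, and let
$b\in\C^n$ be a vector of phase shifts. The \emph{Lissajous variety} of these data,
introduced in \cite{MT}, is the set
\[
\LAb \,=\, \big\{ \big(\cos(a_1\cdot t - b_1\tfrac{\pi}{2}),\,\ldots,\,
\cos(a_n\cdot t - b_n\tfrac{\pi}{2})\big) \,:\, t\in\C^d \big\} \,\subseteq\, \C^n .
\]
No closure is taken in this definition. The degree of $\LAb$ is governed by the polytope
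\[
P_A \,=\, {\rm conv}(\pm a_1,\ldots,\pm a_n)
\,=\, \{A\lambda \,:\, \lambda\in\R^n,\ |\lambda_1|+\cdots+|\lambda_n|\le 1\}.
\]
Two small examples show how it can differ from the normalized volume $d!\,\vol(P_A)$,
where $\vol$ is the Lebesgue measure on $\R^d$.

\begin{example}
Take $A=(1\ \ 1)$ and $b=(0,s)$, and put $\alpha=s\pi/2$. The curve $\LAb$ is the zero set
of $x_1^2-2\cos(\alpha)\,x_1x_2+x_2^2-\sin^2(\alpha)$. For $s\notin 2\Z$ it is a conic, in
agreement with the length of $P_A=[-1,1]$. For $s\in 2\Z$ it collapses to a line.
\end{example}

\begin{example}
If $A$ is the $d \times d$ identity matrix, then $\LAb=\C^d$ has degree one for every $b$,
while the cross-polytope $P_A$ has normalized volume $2^d$.
\end{example}

Both effects are explained by the kernel of $A$. A \emph{circuit} is a minimal set
$C\subseteq[n]=\{1,\ldots,n\}$ indexing linearly dependent columns. It is the support of a
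primitive integer vector $m^C\in\ker A$, unique up to sign, and these vectors span
$\ker A$. A \emph{coloop} is an index lying in no circuit, or equivalently, a coordinate
which vanishes on all of $\ker A$. The number $\CL$ of coloops thus counts the zero entries
of a generic kernel vector. Our aim is a simple proof of the following result, which is
\cite[Theorem 1.4]{MT} with the explicit genericity condition of \cite[Theorem 2.4]{MT}.
We write $\Z A$ for the lattice spanned by the columns.

\begin{theorem}[Mascarin--Telen] \label{thm:main}
Suppose that $\Z A=\Z^d$. For every $b\in\C^n$, the set $\LAb$ is a closed, irreducible
subvariety of $\C^n$ of dimension $d$. If $b$ is generic, in the sense that
\begin{equation} \label{eq:generic}
b\cdot m^C \,\notin\, 2\Z \quad \text{for every circuit } C,
\end{equation}
then $\deg(\LAb) = 2^{-\CL}\, d!\,\vol(P_A)$.
\end{theorem}

Section \ref{sec:2} contains the whole proof. The idea is to count functions on $\LAb$
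rather than intersection points. The Chebyshev recurrence writes every Laurent polynomial
supported in $(2n+k)P_A$ in terms of a fixed finite set of monomials, with coefficients of
degree at most $k$ in the cosines (Lemma \ref{lem:recurrence}). Closedness, the dimension
and the volume all follow from this lemma (Proposition \ref{prop:degree}). What remains is
the degree of a field extension generated by roots of quadratic equations
(Lemma \ref{lem:galois}). The outside inputs are the lying-over theorem, Hilbert's
description of the degree and elementary Galois theory. In Section \ref{sec:3} we read off
from the same proof a combinatorial degree formula for every $b$.

\paragraph{Related work.}
The proof in \cite{MT} extends the treatment of the case $b=\mathbf 0$ by Bel-Afia, Meroni
and Telen \cite[Section 5]{BMT}. It obtains closedness from a normal form for $A$ and a
path lifting argument. It obtains the volume from Kushnirenko's theorem \cite{Kou}, which
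requires a non-degeneracy check on the faces of $P_A$ because the coefficients of the
system are not independent. Finally, it counts the points of a generic fiber using the
binomial equations of a toric variety. None of these tools is needed below. The later
papers \cite{LMT,Mas} quote results of \cite{MT}, and we know of no other proof of
Theorem \ref{thm:main}.

From \cite{BMT,MT} we keep the Laurent parametrization and the observation that the power
of two comes from inverting coordinates. The use of the minimality of a circuit in our last
step is also taken from \cite{MT}. Comparing a Hilbert function with a lattice point count
is the idea behind Khovanskii's proof of Kushnirenko's theorem \cite{Kho}; see \cite{KK}
for a general theory. Our point is that the Chebyshev recurrence makes this comparison
possible directly on $\LAb$. The step in which we clear denominators is the standard proof
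that the multiplicity of a module is proportional to its rank. Matroid components enter
Section \ref{sec:3} much as they enter the degree formula of Dey, G\"orlach and Kaihnsa for
coordinate-wise powers of linear spaces \cite[Theorem 2.6]{DGK}.

\section{Dimension and degree} \label{sec:2}

We work in the Laurent polynomial ring $R=\C[v_1^{\pm1},\ldots,v_d^{\pm1}]$, with the
elements
\[
y_j \,=\, e^{-i\pi b_j/2}\, v^{a_j}, \qquad x_j \,=\, \tfrac12\,(y_j+y_j^{-1}),
\qquad j=1,\ldots,n.
\]
At $v=(e^{it_1},\ldots,e^{it_d})$, the value of $x_j$ is
$\cos(a_j\cdot t-b_j\tfrac{\pi}{2})$. Hence $\LAb$ is the image of
$\psi=(x_1,\ldots,x_n):(\C^*)^d\to\C^n$, and the subring $S=\C[x_1,\ldots,x_n]\subseteq R$
is the coordinate ring of its Zariski closure. Let $K\subseteq F$ be the fraction fields of
$S\subseteq R$. We shall compare the finite-dimensional vector spaces
\[
S_k \,=\, \{p(x_1,\ldots,x_n) \,:\, \deg p\le k\} \qquad\text{and}\qquad
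R_k \,=\, {\rm span}_\C\{v^u \,:\, u\in kP_A\cap\Z^d\}.
\]
A product of subspaces will mean the span of the products of their elements. Since $P_A$ is
convex and contains $0$ and all $\pm a_j$, we have $S_kR_l\subseteq R_{k+l}$. Since $A$ has
rank $d$, the origin is interior to $P_A$, so $R$ is the union of the $R_k$.

\begin{lemma} \label{lem:recurrence}
For all $k\ge0$ we have $R_{2n+k}=S_k\,R_{2n}$.
\end{lemma}

\begin{proof}
By induction, it suffices to show that $R_{l+1}\subseteq S_1R_l$ for $l\ge 2n$. Take a
monomial $v^u\in R_{l+1}$ and write $u=A\lambda$ with $\lambda \in \R^n$ and
$\sum_j|\lambda_j|\le l+1$. If $|\lambda_j|\le2$ for all $j$, then
$v^u\in R_{2n}\subseteq R_l$ and we are done. Otherwise, pick $j$ with $|\lambda_j|>2$ and
let $\varepsilon=\pm1$ be the sign of $\lambda_j$. Moving $\lambda_j$ one or two units
towards zero shows that $u-\varepsilon a_j$ and $u-2\varepsilon a_j$ lie in $lP_A$. The
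identity $2x_j=y_j+y_j^{-1}$ now gives the Chebyshev recurrence
\[
v^u \,=\, 2x_j\cdot v^u y_j^{-\varepsilon} \,-\, v^u y_j^{-2\varepsilon}
\ \in\ S_1R_l. \qedhere
\]
\end{proof}

We recall Hilbert's description of the degree. If $X\subseteq\C^n$ is an irreducible
variety of dimension $d$, then the polynomials of degree at most $k$ restrict to a space of
functions on $X$ whose dimension is asymptotic to $\deg(X)\,k^d/d!$ as $k\to\infty$. See
\cite[Lectures 13 and 18]{Har}, applied to the projective closure of $X$.

\begin{proposition} \label{prop:degree}
For every $b\in\C^n$, the extension $F/K$ is finite, the set $\LAb$ is closed and
irreducible of dimension $d$, and
\[
\deg(\LAb) \,=\, \frac{d!\,\vol(P_A)}{[F:K]}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:recurrence}, $R=S\,R_{2n}$ is a finitely generated $S$-module. By lying
over \cite[Corollary 5.8 and Theorem 5.10]{AM}, every maximal ideal of $S$ is contracted
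from a maximal ideal of $R$. In other words, $\psi$ maps onto the closure of its image, so
$\LAb$ is closed. It is irreducible because $S$ is a domain. The domain $KR=KR_{2n}$ has
finite dimension over $K$, so it is a field, and therefore it equals $F$. Thus $F/K$ is
finite, and $\dim\LAb=d$.

As $F=KR_{2n}$, there is a $K$-basis $f_1,\ldots,f_r$ of $F$ inside $R_{2n}$. Expand the
finitely many monomials of $R_{2n}$ in this basis and clear denominators. This gives a
nonzero $g\in S$ and an integer $c \ge 0$ with
$g\,R_{2n}\subseteq S_cf_1\oplus\cdots\oplus S_cf_r$. Multiplying by $S_k$ and using
Lemma \ref{lem:recurrence}, we get
\[
g\,R_{2n+k} \ \subseteq\ S_{c+k}\,f_1\oplus\cdots\oplus S_{c+k}\,f_r
\ \subseteq\ R_{2n+c+k}.
\]
Take dimensions over $\C$, divide by $k^d$ and let $k\to\infty$. Both outer terms tend to
$\vol(P_A)$, because $k^{-d}\dim R_k=k^{-d}\,\#(P_A\cap\tfrac1k\Z^d)$ is a Riemann sum for
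this volume. The middle term tends to $r\,\deg(\LAb)/d!$, and $r=[F:K]$.
\end{proof}

It remains to compute $[F:K]$. Let $\Lambda=\ker A\cap\Z^n$. For $m\in\Z^n$ and
$J\subseteq[n]$, let $m_J$ be obtained from $m$ by setting the entries outside $J$ to zero.
We call $J$ \emph{admissible} if $a_j\neq0$ for all $j\in J$ and
\begin{equation} \label{eq:admissible}
A\,m_J=0 \quad\text{and}\quad b\cdot m_J\in2\Z \qquad\text{for all } m\in\Lambda .
\end{equation}
Since $y^m=e^{-i\pi\, b\cdot m/2}\,v^{Am}$, condition \eqref{eq:admissible} says exactly
that $y^{2m_J}=1$ for all $m\in\Lambda$.

\begin{lemma} \label{lem:galois}
If $\Z A=\Z^d$, then $[F:K]$ is the number of admissible subsets of $[n]$.
\end{lemma}

\begin{proof}
Every monomial of $R$ has the form $v^{Am}$ with $m \in \Z^n$, so $F=K(y_1,\ldots,y_n)$.
This is the splitting field of the quadratic polynomials $T^2-2x_jT+1 \in K[T]$, whose roots
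are $y_j^{\pm1}$. Hence $[F:K]=\#\,{\rm Gal}(F/K)$, and each $\sigma\in{\rm Gal}(F/K)$ is
determined by the set $J=\{j:\sigma(y_j)\ne y_j\}$ through
\begin{equation} \label{eq:sigma}
\sigma(y^m)\,=\,y^m\,y^{-2m_J}, \qquad m\in\Z^n .
\end{equation}
Now $\sigma$ fixes all constants. These include $y^m$ for $m\in\Lambda$, and in particular
$y_j$ when $a_j=0$. So $J$ is admissible.

Conversely, let $J$ be admissible. Then the rule $v^{Am}\mapsto v^{Am}\,y^{-2m_J}$ is well
defined and multiplicative on monomials, so it gives a $\C$-algebra endomorphism $\sigma$ of
$R$ satisfying \eqref{eq:sigma}. This is an involution which fixes every $x_j$, and hence it
extends to an element of ${\rm Gal}(F/K)$. It moves exactly the $y_j$ with $j\in J$, since
$y_j\neq y_j^{-1}$ when $a_j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:degree} and Lemma \ref{lem:galois}, we must show that under
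\eqref{eq:generic} there are $2^{\CL}$ admissible sets. Every set $J$ of coloops is
admissible, since its columns are nonzero and $m_J=0$ for all $m\in\Lambda$. Any other set
$J$ meets a circuit $C$. If it were admissible, then $(m^C)_J$ would be a nonzero kernel
vector supported in $C$. The minimality of $C$ would force $C\subseteq J$, and so
$b\cdot m^C=b\cdot(m^C)_J\in2\Z$, contradicting \eqref{eq:generic}.
\end{proof}

\begin{remark}
Proposition \ref{prop:degree} does not assume $\Z A=\Z^d$, and it also contains the formula
of \cite[Theorem 2.3]{MT}. Indeed, $R$ is free over $\C[y_1^{\pm1},\ldots,y_n^{\pm1}]$, with
one basis monomial for each coset of $\Z A$. Hence
$[F:K]=[\Z^d:\Z A]\cdot[\C(y_1,\ldots,y_n):K]$, and the last factor is the degree of the map
denoted by $\pi_{A,b}$ in that paper.
\end{remark}

\section{Arbitrary phase shifts} \label{sec:3}

Genericity was used only in the last line of the proof, and the admissible sets are easy to
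list without it. The \emph{components} of $A$ are the classes of the equivalence relation on
$[n]$ generated by lying in a common circuit. Each coloop and each zero column is a
component by itself. We call a component $E$ \emph{even} if it is not a zero column and
$b\cdot m\in2\Z$ for all $m\in\Lambda$ supported in $E$. For instance, coloops are even for
every $b$.

\begin{theorem} \label{thm:allb}
Suppose that $\Z A=\Z^d$, let $b\in\C^n$ be arbitrary, and let $\kappa$ be the number of
even components. Then $\deg(\LAb)=2^{-\kappa}\,d!\,\vol(P_A)$.
\end{theorem}

\begin{proof}
We show that the admissible sets are the unions of even components. As seen above, an
admissible set $J$ contains every circuit it meets, so it is a union of components. If
$m\in\Lambda$ is supported in one of them, then $m=m_J$ and hence $b\cdot m\in2\Z$. So these
components are even. Conversely, for any component $E$, the linear condition $A\,m_E=0$
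holds for all circuit vectors, and therefore for all $m\in\Lambda$. If $E$ is even, it
follows that $b\cdot m_E\in2\Z$. Summing over $E$ gives \eqref{eq:admissible} for any union
of even components.
\end{proof}

\begin{example}
Let $A$ be the oriented incidence matrix of a connected simple graph, with one row deleted.
Then $\Z A=\Z^d$, the circuits are the cycles, and the components are the blocks of the
graph, bridges included. The integer kernel vectors supported in a block are generated by
its cycle vectors $m^C \in \{0,\pm1\}^n$, and $\mathbf 1\cdot m^C\equiv \#C \pmod 2$. Thus
$\kappa$ counts all blocks for the cosine variety $\mathcal L_{A,\mathbf 0}$, and it counts
the bipartite blocks for the sine variety $\mathcal L_{A,\mathbf 1}$. For the triangle,
$P_A$ is a hexagon of area three, and we recover the degrees $3$ and $6$ of the two
surfaces in \cite[Example 1.3]{MT}. For the complete graph $K_4$ and $b=\mathbf 1$, the
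four-cycles violate \eqref{eq:generic}, and yet $\kappa=\CL=0$. So \eqref{eq:generic} is
not necessary for the generic degree to be attained.
\end{example}

\end{document}
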